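\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newtheorem{case}{Case}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Tw}{\operatorname{Tw}}
\newcommand{\lb}[1]{\mathsf{#1}}

\title{Flips and trits for domino tilings of three-dimensional boxes with bounded extra space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that any two domino tilings of a three-dimensional box can be joined by flips and trits once two layers are added to the box in each coordinate direction. We also show that two tilings of an $L\times M\times N$ box with the same twist can be joined by flips alone in a box of size $(L+6)\times(M+6)\times(3N+8)$. It follows that, for boxes, a single refinement suffices in the connectivity theorem of Freire, Klivans, Milet and Saldanha. The conjecture that flips and trits need no extra space at all remains open.
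\end{abstract}

\section{Introduction}

Domino tilings of planar regions are well understood. Kasteleyn \cite{Kas} showed how to count them. Thurston's height functions \cite{Thu} show that any two tilings of a quadriculated disk are joined by \emph{flips}, each of which rotates a pair of adjacent parallel dominoes (see also \cite{STCR}).

In dimension three, flips are not enough. Milet and Saldanha \cite{MS1} introduced a second local move, the \emph{trit}, and an integer flip invariant, the \emph{twist}, which they extended to all boxes in \cite{MS2}. For regions with two identical simply connected floors, they proved that flips and trits connect all tilings. They also proved that two tilings of such a region with the same twist are joined by flips inside some box with four floors, of unspecified width.

It is conjectured that flips and trits connect the tilings of every box; see \cite[Conjecture~1]{HLT}, \cite[Section~9]{CSW} and the survey \cite{KS}. Hartarsky, Lichev and Toninelli \cite{HLT} proved that every tiling of a box admits at least one such move. The known connectivity theorems for thicker boxes all use extra space, in an amount that is not bounded independently of the box. Freire, Klivans, Milet and Saldanha \cite{FKMS} showed that two tilings of a box are joined by flips and trits after sufficiently many \emph{refinements}, and by flips alone if their twists agree. One refinement multiplies every side by five, and bounding the number of refinements is listed as an open problem in \cite[Section~4.2]{KS}. Saldanha \cite{Sal} showed that, over a rectangular base of even area with sides at least three, tilings with the same twist are joined by flips after adding floors. The number of floors depends on the base, and no explicit estimate is known \cite[Section~4.3]{KS}. De Marreiros \cite{Mar} extended this to many other bases.

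Here we bound the extra space. Let $t_0$ and $t_1$ be tilings of an $L\times M\times N$ box, and extend both to a larger box by attaching slabs of dominoes perpendicular to the faces. We prove that the extensions are joined by flips and trits in the box
\[ (L+2)\times(M+2)\times(N+2). \]
If $t_0$ and $t_1$ have the same twist, we prove that the extensions are joined by flips in the box
\[ (L+6)\times(M+6)\times(3N+8), \]
where $N$ may be any one of the three sides. As a consequence, one refinement is always enough for boxes. We do not prove the conjecture itself. Also, unlike \cite{Sal}, we enlarge the base as well as the height.

The idea behind the first result is the following. If two cells are left uncovered, any tiling can be turned into any other by moving one of the holes around, as in the Markov chains on near-perfect matchings studied in \cite{JS}. We imitate this process with true tilings of the larger box. The two horizontal enlargements open a vertical shaft at the moving hole. A string of vertical dominoes runs down this shaft to the two extra floors, where it is linked to the other hole. The main point is that this string can be carried sideways through an arbitrary tiling by flips and trits.

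Section~\ref{sec:defs} fixes notation and lists the results we quote. Section~\ref{sec:space} describes how space is added to a tiling, and Section~\ref{sec:cables} introduces the strings, which we call cables. The result on flips and trits is proved in Section~\ref{sec:trits}, and the result on flips in Section~\ref{sec:flips}. Section~\ref{sec:conclusion} collects the theorems and says what remains open.

\section{Definitions and Notation}\label{sec:defs}

We identify unit cubes with points of $\ZZ^3$ and call them \emph{cells}. A cell is \emph{white} if the sum of its coordinates is even, and \emph{black} otherwise. A \emph{domino} is a pair of adjacent cells, and a \emph{tiling} of a set of cells is a partition of it into dominoes. Given a tiling, a set of cells is \emph{self-tiled} if it is a union of dominoes of that tiling. We write $[n]=\{1,\dots,n\}$ and $B=[L]\times[M]\times[N]$, with $LMN$ even. The $z$ axis is vertical, and \emph{floor $k$} consists of the cells with $z=k$.

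A \emph{flip} retiles two dominoes that form a $2\times2\times1$ box. A \emph{trit} retiles three pairwise perpendicular dominoes that lie in a $2\times2\times2$ box. We write $s\approx s'$ if two tilings are joined by flips. We write $s\sim s'$, and call them \emph{equivalent}, if they are joined by flips and trits.

We often use the following combination of moves. Let $g,g'$ be opposite cells of a horizontal $2\times2$ square, and suppose there is a vertical domino over $g$. Suppose that, in each of its two floors, the cell over $g'$ is covered by a horizontal domino lying over the square. Then we can \emph{slide} the vertical domino from $g$ to $g'$: in each of the two floors, the horizontal domino $\{k,g'\}$ becomes $\{k,g\}$. A slide is a trit if the two horizontal dominoes are perpendicular, and two flips if they are parallel.

For tilings $s,s'$ of boxes with the same base, $s*s'$ is obtained by placing $s'$ on top of $s$, and $\bar s$ is the mirror image of $s$ in a horizontal plane. For even $n$, the tiling of $n$ floors by vertical dominoes is denoted by $V_n$.

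We quote the following facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:plane} Any two tilings of a quadriculated disk are joined by flips \cite{Thu,STCR}.
\item\label{F:duplex} Any two tilings of a \emph{duplex region}, that is, of two floors over a quadriculated disk, are equivalent \cite[Theorem~2]{MS1}.
\item\label{F:twist} Each tiling $t$ of a box has a twist $\Tw(t)\in\ZZ$, which is invariant under flips. Each trit has a sign, and changes the twist by that sign. The sign is preserved by translations and rotations. It is reversed by reflections and by undoing the trit. The twist is a sum over pairs of dominoes which can be computed along any one of the three axes, and dominoes parallel to the chosen axis do not contribute \cite[Theorem~1 and Sections~2--3]{MS2}.
\item\label{F:small} The $3\times3\times2$ box has three flip components, with twists $-1,0,1$. The components of twist $\pm1$ are single tilings, each one trit away from the component of $V_2$ (see \cite[Section~2]{MS1} and \cite[Section~2]{Sal}). These two tilings have a vertical domino in the center, and the surrounding ring is tiled differently in the two floors. Following \cite{MS1}, we call them the positive and negative \emph{boxed jewels}.
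\item\label{F:444} If tilings $s,s'$ of the $4\times4\times4$ box have the same twist, then $s*V_2\approx s'*V_2$ \cite[Section~2]{Sal}.
\end{enumerate}
Fact \ref{F:444} was established by computer. It is used only in Section~\ref{sec:flips}, and only affects the value of a constant (see Remark~\ref{rem:constant}).

\section{Tilings in more space}\label{sec:space}

Let $t$ be a tiling of a box. Choose an axis and a \emph{cut}, that is, a plane perpendicular to the axis which separates two layers of cells or contains a face of the box. To \emph{insert a sheet}, pull the two sides apart by two units, so that each line of cells parallel to the axis gains two cells. If a domino in that line was cut, cover its two halves and the two new cells by two dominoes. Otherwise, let the two new cells form a domino.

The next two lemmas are essentially known \cite{Sal}; we include the short proofs.

\begin{lemma}\label{lem:sheet}
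Up to flips, the result of inserting a sheet depends only on the axis and on the flip component of $t$. Insertions along different axes commute up to flips.
\end{lemma}
\begin{proof}
Compare the insertions at the two cuts on either side of one layer. They differ only along the dominoes contained in that layer. For each such domino we see two tilings of a $1\times2\times3$ box, and these are joined by flips. So the cut does not matter, and we may take it on a face. The tiling $t$ is then left intact, and its flips remain available. Finally, the two orders of inserting at two perpendicular faces differ only on a $2\times2\times n$ box, by $n$ flips.
\end{proof}

For even $i,j,k\ge0$, let $t^{+(i,j,k)}$ be the result of inserting $i/2$, $j/2$ and $k/2$ sheets along the three axes. It is well defined up to flips. Taking the cuts on the faces gives the extension described in the introduction, and \ref{F:twist} shows that $\Tw(t^{+(i,j,k)})=\Tw(t)$.

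\begin{lemma}\label{lem:mirror}
If $s$ is a tiling of a box with $n$ floors, then $s*\bar s\approx V_{2n}$.
\end{lemma}
\begin{proof}
We show by induction that every tiling with $2n$ floors which is symmetric in its middle plane is joined to $V_{2n}$ by flips. The two middle floors have the same horizontal dominoes; flip these into vertical ones. The result is a symmetric tiling with $2n-2$ floors, with a sheet inserted in the middle. Now use Lemma~\ref{lem:sheet}.
\end{proof}

We now describe $t^{+(2,2,2)}$ in another way. It tiles the box
\[ \widehat B=[L+2]\times[M+2]\times\{-1,0,\dots,N\}, \]
whose floors $-1$ and $0$ we call the \emph{basement}. Fix a \emph{column} $a=(a_1,a_2)\in[L]\times[M]$. Let $\pi_a$ be the map from the part of $\widehat B$ above the basement onto $B$ which sends $x$ to
\[ x \quad (x\le a_1),\qquad a_1\quad (a_1\le x\le a_1+2),\qquad x-2\quad (x\ge a_1+2), \]
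treats $y$ in the same way using $a_2$, and preserves $z$. The \emph{fiber} of a cell and the \emph{block} of a domino are their preimages under $\pi_a$. The fibers of the cells in column $a$ lie over the square
\[ Q_a=\{a_1,a_1+1,a_1+2\}\times\{a_2,a_2+1,a_2+2\}. \]
Every other fiber is a single cell or a row of three cells. The corners of a fiber have the color of its image. Every block is a rectangle of thickness one or a $3\times3\times2$ box.

A \emph{lift of $t$ over $a$} is a tiling of $\widehat B$ in which the basement is tiled by $V_2$ and the block of each domino of $t$ is self-tiled.

\begin{lemma}\label{lem:lift}
Every lift of $t$, over any column, is equivalent to $t^{+(2,2,2)}$.
\end{lemma}
\begin{proof}
Inserting sheets just before the layers $x=a_1$, $y=a_2$ and $z=1$ gives a lift over $a$. Any two lifts over $a$ are equivalent, by \ref{F:plane} and \ref{F:duplex} applied to each block.
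\end{proof}

\section{Cables}\label{sec:cables}

In this section and the next we assume $L,M,N\ge2$. Let $o=(1,1,1)$, a black cell. A \emph{punctured tiling} is a tiling $\mu$ of $B\setminus\{o,p\}$, where $p$ is a white cell, called the \emph{hole}. Our aim is to represent $\mu$ by tilings of $\widehat B$.

We label the cells of $Q_a$ as
\[ \begin{array}{ccc}\lb7&\lb8&\lb9\\ \lb4&\lb5&\lb6\\ \lb1&\lb2&\lb3\end{array} \]
or by any rotation or reflection of this pattern. Every statement below holds for each of the eight labelings. Dominoes are denoted by pairs of labels. A \emph{position} is a pair $uv$ of labels with $u$ odd and $v$ even. It is a \emph{rest position} if $u$ is a corner and $v$ is adjacent to $u$. There are eight rest positions, and each is $\lb{12}$ for one labeling.

The \emph{cable} over $a$ of height $h$ in position $uv$ is the set of all vertical dominoes over $u$ or $v$ which have a white upper cell and lie in floors $0,\dots,h$. If $a=(1,1)$, we use floors $1,\dots,h$ instead. The cable has exactly one domino between any two consecutive floors in this range, and it covers both $u$ and $v$ in each intermediate floor. Its top cell is over $u$ if the cell $(a,h)$ of $B$ is white, and over $v$ if that cell is black.

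A \emph{foot} for the cable is a tiling of the remaining cells of the basement and of the fiber of $o$, of the following form.
\begin{itemize}
\item If $a=(1,1)$, the basement is tiled by $V_2$. The fiber of $o$, minus the lowest cell of the cable, is tiled in any way.
\item If $a\ne(1,1)$, we use the domino $\{(1,1,0),(1,1,1)\}$, called the \emph{anchor}. The other two cells of the fiber of $o$, if there are any, form a domino. Let $(f,0)$ be the lowest cell of the cable, and choose a planar lattice path $P$ from $(1,1)$ to $f$ with steps $(1,0)$ and $(0,1)$. Since $(1,1,0)$ is white and $(f,0)$ is black, $P$ has an even number of cells. Pair off consecutive cells of $P$ in floor $-1$, and consecutive interior cells of $P$ in floor $0$. Use vertical dominoes in the rest of the basement. We call this basement tiling $\beta_P$.
\end{itemize}

To move the cable from $uv$ to $u'v$, where $u'$ is diagonally adjacent to $u$, we slide each of its dominoes over $u$ to $u'$. We move $v$ in the same way. Each floor meets at most one of the sliding dominoes, so the slides do not interfere with each other. We say that a floor, or a block, \emph{follows} the move if it contains the horizontal dominoes needed for these slides.

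\begin{lemma}\label{lem:basement}
The tilings $\beta_P$ with a given endpoint $f$ are all equivalent. If $f'$ is diagonally adjacent to $f$, then, up to flips and trits in the basement, $\beta_P$ follows the slide from $f$ to $f'$ and becomes $\beta_{P'}$, where $P'$ ends at $f'$.
\end{lemma}
\begin{proof}
Any two paths to $f$ are related by steps that replace a corner of the path with the opposite cell of a $2\times2$ square. Each such step is a trit.

Slides are reversible, so we may assume $f'=f+(1,\pm1)$. Put $g=f+(1,0)$. Neither $g$ nor $f'$ lies on $P$, so we can flip their vertical dominoes to obtain $\{g,f'\}$ in both floors. Floor $0$ now follows the slide, after which it contains $\{f,g\}$.

If $f'=f+(1,1)$, the result is $\beta_{P'}$, where $P'$ is $P$ extended by $g,f'$. If $f'=f+(1,-1)$, choose $P$ so that it ends with $k,f$, where $k=f-(0,1)$. In floor $-1$, flip $\{k,f\},\{g,f'\}$ into $\{k,f'\},\{f,g\}$. Then flip the two copies of $\{f,g\}$ into vertical dominoes. The result is $\beta_{P'}$, where $P'$ is $P$ with $f$ replaced by $f'$.
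\end{proof}

We call a tiling of $\widehat B$ \emph{cabled}, with respect to a punctured tiling $\mu$, if the following two conditions hold.
\begin{itemize}
\item It contains a cable in a rest position, say over $a$ and of height $h$, together with a foot.
\item Each cell $(a,z)\neq o$ with $z<h$ belongs to a domino of $\mu$ lying below floor $h$, and the block of that domino, minus the cable, is self-tiled.
\end{itemize}
We refer to these as the \emph{lower blocks}. A lower block is either a $3\times4$ rectangle or a $3\times3\times2$ box. Removing the cable leaves a disk in the first case, because a corner of $Q_a$ is on the boundary of the rectangle. It leaves a duplex region in the second case. By \ref{F:plane} and \ref{F:duplex}, we may therefore retile the lower blocks as we please.

The next lemma takes the cable from one side of $Q_a$ to the other.

\begin{lemma}\label{lem:cable}
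Take a cabled tiling with the cable in position $\lb{12}$, and consider the moves
\[ \lb{12}\to\lb{14}\to\lb{54}\to\lb{34}\to\lb{32}. \]
\begin{enumerate}[label=(\roman*)]
\item After suitable retilings, all floors below $h$ follow these moves. If floor $h$ also follows, the tilings obtained in positions $\lb{14}$ and $\lb{32}$ are cabled.
\item If the top cell of the cable is $\lb1$, and the rest of $Q_a$ in floor $h$ is self-tiled, then floor $h$ follows after a retiling of this set.
\item If the top cell of the cable is $\lb2$, and floor $h$ contains $\lb{45}$, then floor $h$ follows and is unchanged at the end.
\end{enumerate}
Only the cable, the foot, the lower blocks and the square $Q_a$ in floor $h$ are affected.
\end{lemma}
\begin{proof}
If $a\ne(1,1)$, the basement follows by Lemma~\ref{lem:basement}. The other pieces to consider are of three kinds.

A horizontal lower block consists of $Q_a$ and a strip of three cells along one side. Call it \emph{exceptional} if the strip runs along $\lb1,\lb2,\lb3$. In an exceptional block we use $\lb{69}$, $\lb{78}$, and two dominoes covering the strip and $\lb3$.

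Call all other lower blocks \emph{ordinary}. In an ordinary horizontal block, we tile the strip together with $\lb7,\lb8,\lb9$. In a vertical block, we tile the cells $\lb7,\lb8,\lb9$ of its two floors together.

An \emph{end square} is a copy of $Q_a$ in which the cable covers only $\lb1$. It occurs at the top in case (ii), and at the bottom when $a=(1,1)$. It may be retiled by \ref{F:plane}, and we use $\lb{47}$ and $\lb{89}$ in it.

Tile the remaining cells as in the first row of the following table. Each further row shows the effect of the next move.
\[
\begin{array}{c|c|c|c}
\text{position}&\text{each floor of an ordinary block}&\text{exceptional block}&\text{end square}\\ \hline
\lb{12}&\lb{45},\ \lb{36}&\lb{45}&\lb{25},\ \lb{36}\\
\lb{14}&\lb{25},\ \lb{36}&\lb{25}&\lb{25},\ \lb{36}\\
\lb{54}&\lb{12},\ \lb{36}&\lb{12},\text{ then }\lb{23}&\lb{12},\ \lb{36}\\
\lb{34}&\lb{12},\ \lb{56}&\lb{25}&\lb{12},\ \lb{56}\\
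\lb{32}&\lb{14},\ \lb{56}&\lb{45}&\lb{12},\ \lb{56}
\end{array}
\]
Just one retiling is needed on the way. In position $\lb{54}$, the strip of an exceptional block and the cells $\lb1,\lb2,\lb3$ form a self-tiled $3\times2$ rectangle. We retile it by flips so that it contains $\lb{23}$. This proves (i) and (ii).

In (iii), the top domino of the cable goes from $\lb2$ to $\lb4$ and back, while $\lb{45}$ becomes $\lb{25}$ and then $\lb{45}$ again.
\end{proof}

Let $\mu$ be a punctured tiling with hole $p=(a,h)$. A \emph{lift of $\mu$} is a cabled tiling, with a cable over $a$ of height $h$, in which the fiber of $p$ and the blocks of all dominoes of $\mu$ are self-tiled once the cable is removed. The first row of the table shows that lifts exist in every rest position.

\begin{coro}\label{cor:lifts}
All lifts of a punctured tiling are equivalent.
\end{coro}
\begin{proof}
For a fixed rest position, apply \ref{F:plane}, \ref{F:duplex} and Lemma~\ref{lem:basement} to each piece. By parts (i) and (ii) of Lemma~\ref{lem:cable}, we can pass from $\lb{12}$ to $\lb{14}$ and to $\lb{32}$. Using all labelings, these two steps connect the eight rest positions.
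\end{proof}

\section{Connectivity by flips and trits}\label{sec:trits}

\begin{prop}\label{prop:main}
If $t_0$ and $t_1$ are tilings of a box, then $t_0^{+(2,2,2)}\sim t_1^{+(2,2,2)}$.
\end{prop}

If a side of the box has length one, this follows from \ref{F:plane}, so we keep the assumption $L,M,N\ge2$.

Let $\mu$ be a punctured tiling with hole $p$, and let $\{q,r\}\in\mu$ with $q$ adjacent to $p$. The \emph{hole move} from $p$ to $r$ replaces $\{q,r\}$ with $\{p,q\}$. We first record a standard fact about matchings.

\begin{lemma}\label{lem:holes}
Any two punctured tilings of $B$ are joined by hole moves.
\end{lemma}
\begin{proof}
First, every domino in $B$ belongs to some tiling of $B$. Indeed, suppose that $N$ is even. The domino lies in a $1\times2\times N$ or $2\times1\times N$ box, which has a tiling containing it, and the other columns can be tiled vertically.

Given $\mu$, with hole $p$, draw an arrow $w\to w'$ between distinct white cells whenever $w$ is adjacent to the partner of $w'$ in $\mu$. The hole can be moved along any simple directed path starting at $p$. Let $W$ be the set of white cells reachable from $p$, and let $A$ be the set of their neighbors. Every cell of $A\setminus\{o\}$ has its partner in $W\setminus\{p\}$, so $|A|\le|W|$. Hence every tiling of $B$ matches $A$ with $W$. If $W$ missed a white cell, some domino would join $A$ to a cell outside $W$, and it would belong to no tiling. So all white cells are reachable.

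The symmetric difference of $\mu$ and another punctured tiling consists of disjoint alternating cycles and, if the holes differ, an alternating path between them. Moving the hole along this path removes it. To remove a cycle, take the hole along a shortest directed path to a white cell of the cycle, once around the cycle, and back along the path. This exchanges the two tilings of the cycle and changes nothing else.
\end{proof}

We must show that a hole move does not change the equivalence class of the lifts. For this we need to transfer the cable to a neighboring column.

\begin{lemma}\label{lem:transfer}
Let $\mu$ have hole $p=(a,h)$, and let $q=(a',h)\ne o$ be adjacent to $p$. Label $Q_{a'}$ in either of the two ways for which $\pi_{a'}^{-1}(p)$ runs along $\lb1,\lb4,\lb7$. Then the lifts of $\mu$ are equivalent to a tiling $X$ with the following properties, where fibers and blocks refer to $\pi_{a'}$.
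\begin{enumerate}[label=(\roman*)]
\item $X$ contains the cable over $a'$ of height $h$ in position $\lb{12}$, whose top cell is $\lb2$, and a foot for it.
\item The fiber of $p$ and the cell $\lb1$ of floor $h$ are covered by two dominoes.
\item Each block, minus the cells covered in (i) and (ii), is self-tiled.
\item Floor $h$ contains $\lb{45}$. If $q$ is matched with the cell above it, then their block contains exactly one vertical domino, which is over $\lb3$.
\end{enumerate}
\end{lemma}
\begin{proof}
By symmetry, assume that $a$ and $a'$ differ in the first coordinate, and let $x_0$ be the smaller of its two values. The maps $\pi_a$ and $\pi_{a'}$ agree except on the cells with $x\in\{x_0+1,x_0+2\}$. Group these cells according to their image under $\pi_a$, and call the groups \emph{hinges}. Grouping by $\pi_{a'}$ gives the same hinges. A hinge is either a $2\times1$ rectangle or a copy of the $2\times3$ rectangle $Q_a\cap Q_{a'}$, which has labels $\lb1,\lb2,\lb4,\lb5,\lb7,\lb8$.

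The \emph{core} of a domino of $\mu$ is the intersection of its blocks under $\pi_a$ and $\pi_{a'}$. It is a box with an even number of cells, and each of the two blocks is the union of the core and some hinges. Likewise, the cores of $o$ and of $p$ are the intersections of their two fibers. The core of $p$ is $\pi_{a'}^{-1}(p)$. The core of $o$ is a row of one or three cells starting at $(1,1,1)$. The cores, together with the hinges not contained in a core, partition the part of $\widehat B$ above the basement.

The pair $\lb{12}$ is a rest position of both $Q_a$ and $Q_{a'}$, with $\lb2$ a corner of $Q_a$. Build a tiling $X_0$ as follows. Take the cable in this position from floor $0$ to floor $h$, the anchor, and a basement tiling $\beta_P$. Cover the rest of the core of $o$, if any, by a domino. Cover the core of $p$ as in (ii). Then tile what remains of each other piece by itself, as follows.
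\begin{itemize}
\item In a hinge met by the cable, only $\lb4,\lb5,\lb7,\lb8$ remain. Use $\lb{45}$ and $\lb{78}$.
\item A core met by the cable belongs to a domino joining the columns $a$ and $a'$. It is a $3\times4$ block, and is tiled as in the proof of Lemma~\ref{lem:cable}.
\item If $q$ is matched upwards, the core of its domino lies over $\lb3,\lb6,\lb9$. Use a vertical domino over $\lb3$ and two copies of $\lb{69}$.
\item All other pieces are boxes with an even number of cells. Tile them in any way.
\end{itemize}
If neither $a$ nor $a'$ is $(1,1)$, then $X_0$ is a lift of $\mu$ and also satisfies (i)--(iv), and we are done.

Otherwise the two columns are $(1,1)$ and $(2,1)$, and $h\ge2$ since $p,q\ne o$. The lowest cell of the cable is over $f=(2,1)$ or $f=(2,3)$. The set $\Gamma=\{(1,1),(1,2),(1,3),f\}$ is a path of four cells, and we choose $P\subset\Gamma$. Then $\Gamma\times\{-1,0,1\}$ is self-tiled in $X_0$. This set is a folded $4\times3$ rectangle, so \ref{F:plane} lets us retile it with vertical dominoes in the basement and horizontal dominoes in floor $1$. Call the result $X_1$. In $X_1$ the cable starts in floor $1$ and has the foot prescribed for the column $(1,1)$. One of $X_0$ and $X_1$ is a lift of $\mu$, the other satisfies (i)--(iv), and $X_0\approx X_1$.
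\end{proof}

\begin{lemma}\label{lem:move}
If $\mu'$ is obtained from $\mu$ by a hole move, then the lifts of $\mu$ and $\mu'$ are equivalent.
\end{lemma}
\begin{proof}
Let the move replace $\{q,r\}$ with $\{p,q\}$, and let $h$ be the floor of $p$. The reverse move exchanges the roles of $p$ and $r$, so the five cases below cover all possibilities. By Corollary~\ref{cor:lifts}, it is enough to join one lift of $\mu$ to one lift of $\mu'$. Write $Q$ for the $3\times3$ square of the column of $q$.

\begin{case} $p$ is below $q$, and $r$ is above $q$.\end{case}
Take a lift of $\mu$ in position $\lb{12}$. Tile the block of $\{q,r\}$ with a vertical domino over $\lb1$ and horizontal dominoes elsewhere, using the same tiling of $Q\setminus\{\lb1\}$ in floors $h$, $h+1$ and $h+2$. Flip the horizontal dominoes over $Q$ in floors $h$ and $h+1$ into vertical ones. The new domino over $\lb2$ and the domino over $\lb1$ extend the cable to height $h+2$, and we have a lift of $\mu'$.

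\medskip
In the remaining cases $p$ and $q$ are in the same floor, and we start from the tiling $X$ of Lemma~\ref{lem:transfer}.

\begin{case} $r$ is below $q$.\end{case}
What remains of the block of $\{q,r\}$ is the duplex region over $Q\setminus\{\lb1,\lb2\}$ in floors $h-1$ and $h$. Retile it with vertical dominoes. Together with the top domino of the cable, these cover $Q\setminus\{\lb1\}$ in both floors. Flip them into horizontal dominoes. The cable now has height $h-1$ and the block of $\{p,q\}$ is self-tiled, so we have a lift of $\mu'$.

\medskip
In the last three cases $q$ is not matched downwards, so $X$ is cabled.

\begin{case} $r$ is above $q$.\end{case}
By Lemma~\ref{lem:cable}(iii), move the cable to position $\lb{32}$ without changing floor $h$. The vertical domino over $\lb3$ given by Lemma~\ref{lem:transfer}(iv) now extends the cable to height $h+1$, and we have a lift of $\mu'$.

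\medskip
Finally, suppose $p,q,r$ lie in one floor, and let $Z$ be the union of their fibers. Applying Lemma~\ref{lem:transfer} to $\mu'$, with $r$ in the role of $p$, gives a second tiling $X'$. Both $X$ and $X'$ are cabled. In both, once the cable is removed, $Z$ is self-tiled, and so are the blocks of all dominoes common to $\mu$ and $\mu'$. Two tilings with these properties are equivalent if their cables are in the same position and $Z$ minus the top cell of the cable is a disk.

\begin{case} $p,q,r$ are collinear.\end{case}
The fiber of $r$ runs along $\lb3,\lb6,\lb9$, and we choose $X'$ with its cable in position $\lb{32}$. Move the cable of $X$ to $\lb{32}$ by Lemma~\ref{lem:cable}(iii). The top cell $\lb2$ is on the boundary of the rectangle $Z$, so $X\sim X'$.

\begin{case} $p,q,r$ form a right angle.\end{case}
Choose the labeling so that the fiber of $r$ runs along $\lb7,\lb8,\lb9$. For $X'$, use the labeling obtained by reflection in the diagonal $\lb3,\lb5,\lb7$, so that its cable is in position $\lb{96}$. By Lemma~\ref{lem:cable}(iii), move the cable of $X$ to $\lb{32}$ and the cable of $X'$ to $\lb{36}$.

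Both $Z\setminus\{\lb2\}$ and $Z\setminus\{\lb6\}$ are disks. Retile the first using $\lb{36}$, $\lb{58}$, a tiling of the fiber of $p$ together with $\lb1,\lb4,\lb7$, and a tiling of the fiber of $r$ together with $\lb9$. Because it contains $\lb{36}$, floor $h$ now follows the move $\lb{32}\to\lb{36}$. The lower floors follow it too, since it is the first move of Lemma~\ref{lem:cable} in a reflected labeling. Hence $X\sim X'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Given a tiling $t$ of $B$, remove the domino $\{o,p\}$ covering $o$ to obtain a punctured tiling $\mu$. We claim that the lifts of $\mu$ are equivalent to $t^{+(2,2,2)}$.

If $p=(1,1,2)$, a lift of $\mu$ is already a lift of $t$. Otherwise we may assume $p=(2,1,1)$. Take a lift of $\mu$ whose cable is the single domino $\{(2,1,0),(2,1,1)\}$. Flip this domino with the anchor, and then flip the two horizontal dominoes of the basement into vertical ones. This gives a lift of $t$. In both cases the claim follows from Lemma~\ref{lem:lift} and Corollary~\ref{cor:lifts}.

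The punctured tilings obtained from $t_0$ and $t_1$ are joined by hole moves (Lemma~\ref{lem:holes}), so their lifts are equivalent (Lemma~\ref{lem:move}).
\end{proof}

\section{The twist in more space}\label{sec:flips}

We now remove the trits.

\begin{prop}\label{prop:flips}
If $t_0$ and $t_1$ are tilings of an $L\times M\times N$ box and $\Tw(t_0)=\Tw(t_1)$, then
\[ t_0^{+(6,6,2N+8)}\approx t_1^{+(6,6,2N+8)}. \]
\end{prop}

The first step is to trade a trit for a boxed jewel in a fixed place. It uses the drawings and the jewel extraction of \cite[Section~7]{MS1}, which we recall in the proof.

\begin{lemma}\label{lem:exchange}
Let $s$ be a tiling of a box with at least four floors. If each of $s'$ and $s''$ is obtained from $s$ by one positive trit, then $(s')^{+(4,4,2)}\approx(s'')^{+(4,4,2)}$.
\end{lemma}
\begin{proof}
Let $J$ be the tiling of two floors over the enlarged base with a positive boxed jewel over $[3]\times[3]$ and vertical dominoes elsewhere. It suffices to prove that
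\begin{equation}\label{eq:jewel}
V_2*(s')^{+(4,4,0)}\approx J*s^{+(4,4,0)},
\end{equation}
since the right side does not depend on the trit.

In both $s$ and $s'$, insert two sheets along the $x$ axis and then two along the $y$ axis, at the cuts through the center of the trit. The four columns of the trit become the corners of a $6\times6$ square, which we identify with $\{0,\dots,5\}^2$. The \emph{tube} over $\{1,\dots,4\}^2$ is tiled in each floor by the same horizontal tiling $F$.

Project the two floors of the trit onto this square. Draw horizontal dominoes as edges, and call the positions of vertical dominoes \emph{jewels}. A doubled edge can be flipped into two jewels and back. The other edges form paths and cycles, along which they lie alternately in the two floors. The following operations are realized by flips.
\begin{enumerate}[label=(\alph*)]
\item \emph{Push} an edge across a unit square whose other two corners are jewels, replacing it with the other three sides; or undo this. (Flip the two vertical dominoes, then flip in one floor.)
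\item If a path or cycle traverses two opposite sides of a unit square in opposite directions, replace them with the other two sides. (These two edges lie in the same floor.)
\end{enumerate}
After flipping the doubled edges, each of our two drawings is a single path along two sides of the square, with jewels elsewhere. Choose the coordinates so that both paths run from $(5,0)$ to $(0,5)$, the one for $s'$ through $(0,0)$ and the one for $s$ through $(5,5)$.

Start from the drawing of $s'$. Push the edge $(4,0)(5,0)$ up five times. Then push $(4,4)(4,5)$ to the left three times, and apply (b) to $(1,4)(1,5)$ and $(0,4)(0,5)$. We obtain the path of $s$, together with the cycle bounding $[0,4]^2$.

Next, push $(1,0)(2,0)$ up three times and apply (b). This splits the cycle into the boundaries of $[0,1]\times[0,4]$ and $[2,4]\times[0,4]$. The first of these is erased by undoing three pushes, applying (b), and flipping the two doubled edges. In the same way, split off and erase the boundary of $[2,4]\times[0,1]$. The cycle bounding $[2,4]^2$ remains, and it forms a boxed jewel inside the tube.

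Thus $V_2*(s')^{+(4,4,0)}$ is joined by flips to a tiling that agrees with $V_2*s^{+(4,4,0)}$, except that two floors of the tube hold a boxed jewel completed by vertical dominoes. By \ref{F:small}, this tiling is obtained from $V_2*s^{+(4,4,0)}$ by flips and one trit. Comparing twists, we see that the boxed jewel is positive.

Now work in the tube, including its two basement floors; it has at least six floors. Since $F*F\approx V_2$, Lemma~\ref{lem:sheet} lets us lower the boxed jewel two floors at a time, until it lies in the lowest three floors. We keep $F$ in all other floors. The lowest four floors then form a tiling of twist $1$, and the next two can be flipped to $V_2$. By \ref{F:444}, flips take the boxed jewel into the basement, over any chosen $3\times3$ subsquare of the tube, leaving $F$ in all floors above the basement.

Choose the subsquare whose displacement from $[3]\times[3]$ is even in both coordinates. A boxed jewel surrounded by vertical dominoes can be moved horizontally by two units: flip the $2\times3\times2$ slab next to it into a sheet, and use Lemma~\ref{lem:sheet}. In this way the basement becomes $J$, which proves \eqref{eq:jewel}.
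\end{proof}

It remains to arrange that trits occur in pairs of opposite signs. We do this by following the same path twice, once in a mirror, and synchronizing the two copies by the classical mountain climbing argument \cite{GPY}.

\begin{proof}[Proof of Proposition~\ref{prop:flips}]
Put $N'=N+2$. By Proposition~\ref{prop:main}, a sequence of flips and trits joins $t_0^{+(2,2,2)}$ to $t_1^{+(2,2,2)}$. Cut it at each tiling of twist $\Tw(t_0)$, and let $u$ and $u'$ be the ends of one piece. For tilings with $3N'$ floors, write $s\simeq s'$ if $s^{+(4,4,2)}\approx(s')^{+(4,4,2)}$. We shall prove that
\begin{equation}\label{eq:piece}
u*V_{2N'}\simeq u'*V_{2N'}.
\end{equation}
This suffices, because $(2,2,2)+(0,0,2N')+(4,4,2)=(6,6,2N+8)$.

A piece without trits needs no argument. Otherwise, the piece visits flip components $C_0,\dots,C_n$, with consecutive ones joined by a trit. Their twists satisfy $\tau_0=\tau_n$, and all other $\tau_i$ lie strictly on one side of $\tau_0$. Choose $m$ so that $|\tau_m-\tau_0|$ is maximal.

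Consider the graph whose vertices are the pairs $(i,k)$ with $0\le i\le m\le k\le n$ and $\tau_i=\tau_k$. Join $(i,k)$ to $(i',k')$ when $|i-i'|=|k-k'|=1$. The vertices $(0,n)$ and $(m,m)$ have degree one, and no other vertex has $i=0$ or $k=n$. If $0<i<m<k<n$, the degree is $0$, $2$ or $4$. If exactly one of $i,k$ equals $m$, the other is an interior extremum of $\tau$, and the degree is $2$. Hence the only two vertices of odd degree are $(0,n)$ and $(m,m)$, and they are joined by a path.

Associate with $(i,k)$ the tilings $v*\bar w*u'$ with $v\in C_i$ and $w\in C_k$; they lie in one flip component. Along an edge of the graph, $v$ and $w$ undergo trits of the same sign. So $v$ and $\bar w$ undergo trits of opposite signs, in disjoint parts of the box. Performing only the negative one gives a tiling from which both ends of the edge are reached by one positive trit. By Lemma~\ref{lem:exchange}, the two ends are related by $\simeq$.

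Therefore, for any $w\in C_m$, Lemmas~\ref{lem:mirror} and~\ref{lem:sheet} give
\[ u*V_{2N'}\ \approx\ u*\overline{u'}*u'\ \simeq\ w*\bar w*u'\ \approx\ V_{2N'}*u'\ \approx\ u'*V_{2N'}, \]
which is \eqref{eq:piece}.
\end{proof}

\begin{rem}\label{rem:constant}
In place of \ref{F:444} one can use \cite[Theorems~1 and~2]{Sal}. They provide a constant $m_0$ such that any two tilings of a $4\times4\times n$ box with equal twists are joined by flips after adding $m_0$ floors. The same proof then gives Proposition~\ref{prop:flips} with $8+m_0$ in place of $8$.
\end{rem}

The \emph{refinement} of a tiling \cite{FKMS} is obtained by dividing each cell into $5\times5\times5$ cells, and each domino into $125$ dominoes parallel to it.

\begin{coro}\label{cor:refine}
The refinements of any two tilings of a box are joined by flips and trits. They are joined by flips if and only if the two tilings have the same twist.
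\end{coro}
\begin{proof}
Insert two sheets just before each layer perpendicular to the $x$ axis. Each domino of $t$ becomes a self-tiled $10\times1$ or $5\times2$ rectangle, which can be retiled by flips with five dominoes parallel to the original one. Repeating this along the other two axes and using Lemma~\ref{lem:sheet}, we see that the refinement of $t$ is joined by flips to $t^{+(4L,4M,4N)}$. The first assertion now follows from Proposition~\ref{prop:main}, and the ``only if'' part from \ref{F:twist}.

For the ``if'' part, we may assume $2\le L,M\le N$, by \ref{F:plane} and a rotation. If $N\ge4$, then $4L,4M\ge6$ and $4N\ge2N+8$, so Proposition~\ref{prop:flips} applies. The remaining boxes are $2\times2\times2$ and $2\times2\times3$, which are flip connected \cite[Section~2]{MS1}, and $3\times3\times2$, where the twist determines the flip component by \ref{F:small}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

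We gather the results in two theorems. Recall that $t^{+(i,j,k)}$ is obtained from $t$ by attaching slabs of thickness $i$, $j$ and $k$ along the three axes, each tiled by dominoes parallel to its axis.

\begin{theo}[Flips and trits]\label{thm:trits}
Let $t_0$ and $t_1$ be any two tilings of a box.
\begin{enumerate}[label=(\roman*)]
\item The tilings $t_0^{+(2,2,2)}$ and $t_1^{+(2,2,2)}$ are joined by flips and trits.
\item The refinements of $t_0$ and $t_1$ are joined by flips and trits.
\end{enumerate}
\end{theo}
\begin{proof}
See Proposition~\ref{prop:main} and Corollary~\ref{cor:refine}.
\end{proof}

\begin{theo}[Flips alone]\label{thm:flips}
For tilings $t_0$ and $t_1$ of an $L\times M\times N$ box, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\Tw(t_0)=\Tw(t_1)$.
\item The tilings $t_0^{+(6,6,2N+8)}$ and $t_1^{+(6,6,2N+8)}$ are joined by flips.
\item The refinements of $t_0$ and $t_1$ are joined by flips.
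\end{enumerate}
\end{theo}
\begin{proof}
Proposition~\ref{prop:flips} shows that (i) implies (ii), and the converse follows from \ref{F:twist}. Corollary~\ref{cor:refine} shows that (i) and (iii) are equivalent.
\end{proof}

\begin{rem}
Both theorems apply to any subregion of a box whose complement is tileable: complete the two tilings with the same tiling of the complement. For example, take a duplex region inside an $L\times M\times2$ box, completed by vertical dominoes as in \cite{MS1}. Two of its tilings with the same twist are joined by flips in a box of size $(L+6)\times(M+6)\times14$. Compared with \cite[Theorem~1(iv)]{MS1}, this uses more floors but bounds all the extra space.
\end{rem}

\begin{rem}
Two questions remain. The first is the conjecture that Theorem~\ref{thm:trits} holds with no extra space. Our result places all tilings that contain a sheet in each direction in a single class, but we do not know how to create such sheets in an arbitrary tiling. The second is whether the term $2N$ in Theorem~\ref{thm:flips} can be replaced by a constant. Some extra space is needed there, since the $4\times4\times2$ box already has tilings with equal twists that are not joined by flips \cite{Sal}.
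\end{rem}

\begin{thebibliography}{99}

\bibitem{CSW} N.~Chandgotia, S.~Sheffield and C.~Wolfram, \emph{Large deviations for the 3D dimer model}, arXiv:2304.08468.

\bibitem{FKMS} J.~Freire, C.~J.~Klivans, P.~H.~Milet and N.~C.~Saldanha, \emph{On the connectivity of spaces of three-dimensional domino tilings}, Trans. Amer. Math. Soc. 375 (2022); arXiv:1702.00798.

\bibitem{GPY} J.~E.~Goodman, J.~Pach and C.~K.~Yap, \emph{Mountain climbing, ladder moving, and the ring-width of a polygon}, Amer. Math. Monthly 96 (1989), 494--510.

\bibitem{HLT} I.~Hartarsky, L.~Lichev and F.~Toninelli, \emph{Local dimer dynamics in higher dimensions}, arXiv:2304.10930.

\bibitem{JS} M.~Jerrum and A.~Sinclair, \emph{Approximating the permanent}, SIAM J. Comput. 18 (1989), 1149--1178.

\bibitem{Kas} P.~W.~Kasteleyn, \emph{The statistics of dimers on a lattice I}, Physica 27 (1961), 1209--1225.

\bibitem{KS} C.~J.~Klivans and N.~C.~Saldanha, \emph{Domino tilings beyond 2D}, arXiv:2507.22625.

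\bibitem{Mar} R.~de~Marreiros, \emph{Domino tilings of three-dimensional cylinders: regularity of hamiltonian disks}, arXiv:2406.11777.

\bibitem{MS1} P.~H.~Milet and N.~C.~Saldanha, \emph{Flip invariance for domino tilings of three-dimensional regions with two floors}, Discrete Comput. Geom. 53 (2015); arXiv:1404.6509.

\bibitem{MS2} P.~H.~Milet and N.~C.~Saldanha, \emph{Domino tilings of three-dimensional regions: flips and twists}, arXiv:1410.7693.

\bibitem{Sal} N.~C.~Saldanha, \emph{Domino tilings of cylinders: the domino group and connected components under flips}, Indiana Univ. Math. J. 71 (2022); arXiv:1912.12102.

\bibitem{STCR} N.~C.~Saldanha, C.~Tomei, M.~A.~Casarin~Jr. and D.~Romualdo, \emph{Spaces of domino tilings}, Discrete Comput. Geom. 14 (1995), 207--233.

\bibitem{Thu} W.~P.~Thurston, \emph{Conway's tiling groups}, Amer. Math. Monthly 97 (1990), 757--773.

\end{thebibliography}

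\end{document}
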